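\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\sT}{\mathsf T}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Measurement Fronts with Temperature and Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local measurement in the ground state of a free-fermion chain launches fronts whose height is a measurement factor times an observable factor. Musat, Haas, and Jha found this rule for parity and string measurements and quadratic observables, and asked whether it survives temperature and interactions. We prove that it does in thermal Kitaev and cluster chains, and in an interacting chain with nearest-neighbor blockade at every positive temperature. The proofs cover general local measurements and observables that need not be quadratic. In gapped free chains the front keeps its Airy profile and its $t^{-2/3}$ decay. At the critical point any positive temperature replaces the ground-state laws $t^{-1}$ and $t^{-2/3}$ by $t^{-4/3}$. In the blockaded chain fluctuations in the number of collisions broaden the front as $t^{1/2}$. Its height decays as $t^{-3/4}$, with a parabolic-cylinder profile, or as $t^{-5/4}$ when one of the factors vanishes. We give the profiles, the prefactors, and bounds on the errors.
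\end{abstract}
\maketitle

\textit{Introduction.---}What becomes of a quantum front when the medium it crosses is hot and interacting? A local disturbance stays within a light cone~\cite{LR}. For free fermions the edge of the cone has a width $t^{1/3}$ and is described by Airy functions~\cite{Hunyadi,EislerRacz,Yoshinaga}. Musat, Haas, and Jha~\cite{MHJ} recently solved the case in which the disturbance is a parity or string measurement in the ground state of a Kitaev or cluster chain. The height of the front in a quadratic observable is the product of two weights of the fastest quasiparticles, one for the measurement and one for the observable. They left open whether this factorization survives interactions and temperature.

For interacting integrable chains, kinetic theory and hydrodynamics predict that a front at nonzero entropy broadens diffusively~\cite{GHKV,DBD}, and simulations show the Airy structure being washed out~\cite{Weiner}. Smearing the inverse-square-root edge of the ballistic profile over a width $t^{1/2}$ suggests a height $t^{-3/4}$, so that exponent is expected. Exact correlation functions are known for classical hard rods~\cite{LPS} and for a dispersionless automaton~\cite{Klobas}. For quantum hard rods in the continuum, Gamayun and Panfil~\cite{GP} expressed the density correlation through Fredholm determinants, from which its Euler-scale form has been recovered~\cite{Gamayun}. Related determinants give the spin diffusion of the strongly coupled Hubbard chain~\cite{GHPZ}. An interacting gas expanding into the vacuum keeps an Airy edge~\cite{Krajnik}. We know of no microscopic derivation of the front itself in a thermal state of an interacting Hamiltonian chain.

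Here we give one, and we answer the question of Ref.~\cite{MHJ} for three classes of chains (Table~\ref{tab}). In each class the leading height factorizes, for general local measurements and observables. Temperature leaves the generic decay law of a gapped free chain unchanged and changes that of a critical one. Temperature and interactions together change the width, the decay, and the profile. The proofs are in the Supplemental Material (SM).

\begin{table}[b]
\caption{Fronts launched by one local measurement. $\cM$ and $\cO$ are the measurement and observable factors. A height is an upper bound when its prefactor vanishes, and each height is attained in an example in the text. The two critical rows at $T=0$ are from Ref.~\cite{MHJ}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Chain & Width & Height & Eq.\\ \hline
Free, gapped, $T\ge0$ & $t^{1/3}$ & $t^{-2/3}$ & \eqref{gapped}\\
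Free, critical, $T=0$, parity & $t^{1/3}$ & $t^{-1}$ & \\
Free, critical, $T=0$, string & $t^{1/3}$ & $t^{-2/3}$ & \\
Free, critical, $T>0$ & $t^{1/3}$ & $t^{-4/3}$ & \eqref{critical}\\
Blockaded, $T>0$, $\cM\cO\ne0$ & $t^{1/2}$ & $t^{-3/4}$ & \eqref{main}\\
Blockaded, $T>0$, $\cM\cO=0$ & $t^{1/2}$ & $t^{-5/4}$ & \eqref{blind}
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{The response to a general measurement.---}Let $\omega$ be the equilibrium state of an infinite chain at temperature $T=1/\beta$, with $\beta=0$ allowed. At $t=0$ we perform a measurement whose Kraus operators $K_\eta$ act near the origin. Outcome $\eta$ has probability $p_\eta=\omega(K_\eta^\dagger K_\eta)$, assumed nonzero. A local Hermitian observable $O$, translated by $x$, responds by
\begin{equation}
\delta O_{x,\eta}(t)=p_\eta^{-1}\,\omega\bigl(K_\eta^\dagger O_x(t)K_\eta\bigr)-\omega(O).
\end{equation}
As in Ref.~\cite{MHJ}, $D_x=[\sum_\eta p_\eta\,\delta O_{x,\eta}^2]^{1/2}$ summarizes the outcomes.

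At $T>0$ this response is a two-point function. If $e^{-\mathcal H}$ is the Gibbs weight, cyclicity of the trace gives
\begin{equation}
\begin{gathered}
\delta O_{x,\eta}(t)=\omega\bigl(O_x(t)A_\eta\bigr)-\omega(O)\,\omega(A_\eta),\\
A_\eta=p_\eta^{-1}K_\eta\,e^{-\mathcal H}K_\eta^\dagger e^{\mathcal H},\qquad \omega(A_\eta)=1.
\end{gathered}
\label{kms}
\end{equation}
In one dimension $A_\eta$ is local up to tails that decay faster than any exponential~\cite{Araki}. All asymptotic statements below hold as $t\to\infty$, uniformly for bounded scaled position $s$.

\textit{Gapped free chains: the Airy front survives.---}Let $H=\frac i2\sum_{jl}h_{jl}a_jb_l$, with Majorana operators $a_j,b_j$ and real, translation-invariant, finite-range couplings. Put $h(k)=\sum_lh_{0l}e^{ikl}$, $E=|h|$, and $g=-h/E$. The nearest-neighbor Kitaev chain has $h=\mu+2Je^{ik}$. The quasiparticles $\alpha_k$ have occupation $f(k)=1/(1+e^{\beta E})$. Define
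\begin{equation}
\begin{aligned}
\cM_\eta(k)&=p_\eta^{-1}\omega(K_\eta^\dagger\alpha_k^\dagger\alpha_kK_\eta)-\omega(\alpha_k^\dagger\alpha_k),\\
\cO(k)&=2\pi\,\delta\omega(O)/\delta f(k).
\end{aligned}
\label{freefactors}
\end{equation}
The first factor is the occupation that the measurement adds at momentum $k$; the volume terms cancel in the difference. The second is the amount of $O$ that one quasiparticle carries.

\begin{theorem}
Suppose that $E>0$ and that $E'$ attains its maximum $v$ at a single $k_*$, with $E'''(k_*)<0$. Let $O$ be an even local polynomial in the Majorana operators. Let the $K_\eta$ be local polynomials in them and $T\ge0$, or let them be local operators of the Jordan--Wigner spin chain and $T>0$. Then, with $\ell=(|E'''(k_*)|t/2)^{1/3}$ and $s=(x-vt)/\ell$,
\begin{equation}
\delta O_{x,\eta}=\cM_\eta(k_*)\,\cO(k_*)\,\ell^{-2}\Ai(s)^2+O(\ell^{-3}).
\label{gapped}
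\end{equation}
\end{theorem}

For a projective measurement of the parity $M=ia_0b_0$, with $m=\omega(M)$ and $\eta=\pm1$,
\begin{equation}
\cM_\eta=\frac{1-2f-[m+2\eta f(1-f)]\re g}{2p_\eta}.
\label{parity}
\end{equation}
At $f=0$ this gives back the bulk $t^{-2/3}$ fronts of the parity measurement in Ref.~\cite{MHJ}. In the topological nearest-neighbor chain with $\mu\neq0$, where $\re g(k_*)=0$, it reduces to $\tanh[\beta E(k_*)/2]/(2p_\eta)$. The bond-energy front therefore keeps its $t^{-2/3}$ decay at every finite temperature. The density remains blind to the fastest quasiparticles in that phase, but the quartic observable $n_jn_{j+1}$ detects them and decays as $t^{-2/3}$ (SM).

\textit{Critical free chains: one law replaces two.---}At $\mu=-2J$ the Kitaev chain is the uniform Majorana chain $H=-iJ\sum_p\gamma_p\gamma_{p+1}$. Let $o_{pq}$ be the derivative of $\omega(O)$ with respect to $\omega(i\gamma_p\gamma_q)$, and let $S_{lm}$ be the change of $\langle i\gamma_l\gamma_m\rangle$ caused by the measurement. The two factors are now first moments,
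\begin{equation}
\cM_{\rm c}=\sum_{l<m}(l-m)S_{lm},\qquad \cO_{\rm c}=\sum_{p<q}(p-q)o_{pq}.
\end{equation}

\begin{theorem}
Let $T>0$, let $K_\eta$ and $O$ be as in Theorem~1, and translate $O$ by $x$ Majorana sites. With $\ell=(2Jt)^{1/3}$, $s=(x-4Jt)/\ell$, and $\mathcal B(s)=\Ai'(s)^2-s\Ai(s)^2$,
\begin{equation}
\delta O_{x,\eta}=\cM_{\rm c}\,\cO_{\rm c}\,\ell^{-4}\mathcal B(s)+O(\ell^{-5}).
\label{critical}
\end{equation}
\end{theorem}

For a parity measurement $\sum_\eta\eta p_\eta\cM_{\rm c}=-1$ at every $T>0$. The density and bond-energy fronts then decay exactly as $t^{-4/3}$. The cluster chain consists of two Kitaev chains~\cite{MHJ}, and both theorems apply to observables within one of them, such as a stabilizer. Hence the slow $t^{-2/3}$ front of the critical string measurement exists only at $T=0$.

\textit{The blockaded chain: exact solution.---}We now forbid neighboring particles, $n_xn_{x+1}=0$, and take
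\begin{equation}
\begin{gathered}
H=-J\sum_xB_x,\qquad J>0,\\
B_x=(1-n_{x-1})(\sigma_x^+\sigma_{x+1}^-+{\rm H.c.})(1-n_{x+2}).
\end{gathered}
\end{equation}
This is the spinless fermion chain with infinite nearest-neighbor repulsion, a lattice gas of hard rods~\cite{GS,AB,CH}. The Gibbs weight is $z^Ne^{-\beta H}$, with any fugacity $z>0$ and $0\le\beta<\infty$. The thermodynamic limit is taken at constant pressure (SM).

Deleting the empty site to the right of each particle gives a squeezed chain of free fermions~\cite{GS,CH} with energy $\varepsilon(k)=-v\cos k$, where $v=2J$. Its state $\omega_0$ has the occupation
\begin{equation}
f=\frac{\zeta e^{-\beta\varepsilon}}{1+\zeta e^{-\beta\varepsilon}},\qquad
\log\frac z\zeta=\int_k\log(1+\zeta e^{-\beta\varepsilon}),
\label{filling}
\end{equation}
where $\int_k=\int_{-\pi}^\pi dk/2\pi$. We write $\rho=\int_kf$ and $\chi=\int_kf(1-f)$.

The interaction is contained in the map between the two chains. Squeezed site $y$ sits at the position $X_y=y+N_{<y}$, where $N_{<y}$ counts the particles to its left. A local operator that conserves particle number has the form
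\begin{equation}
\sum_xe^{-i\theta x}O_x=\sum_ye^{-i\theta X_y}O_y(\theta),
\label{map}
\end{equation}
with $O_y(\theta)$ local in the squeezed chain. For two such operators we obtain
\begin{equation}
\begin{gathered}
\omega\bigl(O_x(t)A\bigr)=\frac1{1+\rho}\sum_{y\in\mathbb Z}\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{i\theta(x-y)}F_y(\theta),\\
F_y(\theta)=\omega_0\bigl(O_y(\theta;t)\,e^{-i\theta N_{<y}(t)}e^{i\theta N_{<0}}A_0(-\theta)\bigr).
\end{gathered}
\label{exact}
\end{equation}
This extends the continuum density formula of Ref.~\cite{GP} to general local operators on the lattice. The main work lies in its asymptotics.

\textit{Where the interacting front is.---}The fastest quasiparticles have $k_*=\pi/2$ and reach the squeezed site $y=vt$. Each particle they pass displaces them by one more site. The number of such particles has mean $\rho vt$ and variance $\chi vt$, so we set
\begin{equation}
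V=2J(1+\rho),\quad w=\sqrt{2J\chi t},\quad s=\frac{x-Vt}w.
\end{equation}
This width agrees with the kinetic formula of Ref.~\cite{GHKV}. At late times it exceeds the Airy width.

\textit{How strong the interacting front is.---}The mean $\omega(O)=\omega_0(O_0(0))/(1+\rho)$ is a functional of $f$. With the operators held fixed, define
\begin{equation}
\begin{aligned}
\cM_\eta(k)&=2\pi f(1-f)\,\delta\omega(A_\eta)/\delta f(k),\\
\cO(k)&=2\pi(1+\rho)\,\delta\omega(O)/\delta f(k).
\end{aligned}
\label{factors}
\end{equation}
The profiles are
\begin{equation}
\Phi_m(s)=\int_{-\infty}^\infty\frac{du}{\sqrt{2\pi}}\,u^{2m}e^{-(s+u^2)^2/2}.
\end{equation}
In terms of parabolic cylinder functions, $\Phi_0=2^{-1/2}e^{-s^2/4}\mathsf D_{-1/2}(s)$ and $\Phi_1=2^{-3/2}e^{-s^2/4}\mathsf D_{-3/2}(s)$. The symbol $\tO(t^{-a})$ means $O(t^{-a})$ times a power of $\log t$.

\begin{theorem}
Let $0\le\beta<\infty$ and $z>0$. Let $K_\eta$ and $O$ be local operators that respect the blockade, and let $O$ conserve particle number. With $\cM=\cM_\eta$ and all factors evaluated at $k_*$,
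\begin{equation}
\delta O_{x,\eta}=\frac{\cM\,\cO}{\pi\sqrt{2Vtw}}\,\Phi_0(s)+\tO(t^{-5/4}).
\label{main}
\end{equation}
If $\cM\cO=0$ at $k_*$, then
\begin{multline}
\delta O_{x,\eta}=\frac1{\pi w\sqrt{2Vtw}}\Bigl[\frac{\chi\,(\cM\cO)''}{1+\rho}\,\Phi_1(s)\\
+(\cM\cO_1+\cM_1\cO)\,\Phi_0'(s)\Bigr]+\tO(t^{-11/8}).
\label{blind}
\end{multline}
Here $(\cM\cO)''$ is the second derivative in $k$. The constant $\cM_1$ depends only on the measurement and $\cO_1$ only on the observable; both are given in Eq.~\eqref{thetafactors}. The same formulas hold for the connected correlation of $O_x(t)$ with any local $A$ in place of $A_\eta$.
\end{theorem}

The two laws are $t^{-3/4}$ and $t^{-5/4}$. The profile $\Phi_0$ is strictly positive, so the zeros of the Airy front are gone.

The density has $\cO=1/(1+\rho)$. At infinite temperature and density $\varrho$, finding a particle at the origin therefore produces the front
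\begin{equation}
\delta n_x\simeq\frac{(1-\varrho)(1-2\varrho)}{\pi\sqrt{2Vtw}}\,\Phi_0(s).
\end{equation}
At every positive temperature the response $D_x$ of the density to a density measurement is exactly of order $t^{-3/4}$ (SM).

Interactions also change which observable is blind. The bond energy has $\cO(k)=2\cos k-\omega(B)$. Its bare weight $2\cos k$ vanishes at $k_*$. A passing particle, however, takes up room and dilutes the thermal background, which gives the second term. Since $\omega(B)>0$ for $\beta>0$, the bond energy decays as $t^{-3/4}$. The blind observable is $B+(1+\rho)\omega(B)\,n$. For $\beta>0$ and $\zeta\ne1$ its response to a density measurement is exactly of order $t^{-5/4}$ (SM).

\textit{Conclusion.---}The height of a measurement front remains a product of two factors in thermal free chains and in the thermal blockaded chain. The exponents depend on the medium: $2/3$ for a gapped free chain, $4/3$ for a critical one at $T>0$, and $3/4$ or $5/4$ with the blockade. The interacting result concerns one integrable chain, and its error bounds are not uniform as $T\to0$. It does not cover the interacting ground state at nonzero filling. That case, other integrable interactions, and the crossover between the Airy and diffusive regimes remain open.

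\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Conventions and quoted results}

The operator, Hilbert--Schmidt, and trace norms are $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$. Positive constants $C,c$ may depend on the model, the state, the operators, and the bound on $|s|$, but never on $t$. We drop the outcome label where possible. Three known results are used.

\textit{Imaginary-time locality}~\cite{Araki,PGPH}. For a bounded finite-range interaction on a chain and a local $K$, the operator $e^{-\beta H}Ke^{\beta H}$ is a sum of terms supported within distance $r=0,1,\dots$ of the support of $K$. Their norms are at most $C_be^{-br}$ for every $b>0$, uniformly in the length of the chain. The factor $z^N$ does not enlarge supports, so $A_\eta$ has the same property. Our estimates are linear in $A$ and hold for an $A$ of range $r\geq1$ with a constant at most $C^r\|A\|$. They can therefore be summed over $r$.

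\textit{The Airy limit}~\cite{CFU}. Let $E$ and $\phi$ be periodic and analytic in a strip, and let $E'$ have a single nondegenerate maximum $v$ at $k_*$. Suppose $\phi(k)=\phi_m(k-k_*)^m+O((k-k_*)^{m+1})$. With $\ell$ and $s$ as in Theorem~1 and $\xi=k_*x-E(k_*)t$,
\begin{equation}
\int_k\phi(k)e^{ikx-iE(k)t}=(-i)^m\phi_m\,e^{i\xi}\ell^{-1-m}\Ai^{(m)}(s)+O(\ell^{-2-m}).
\label{airy}
\end{equation}
The error constant is proportional to the supremum of $|\phi|$ in the strip.

\textit{The trace formula}~\cite{Klich}. Let $\widehat W$ be the second quantization of a one-particle operator $W$, with $W-1$ of trace class. A number-conserving Gaussian state with one-particle density matrix $f$ has $\omega_0(\widehat W)=\det[1+f(W-1)]$.

\section{Free chains}

\subsection{Only two contractions matter}

Expand $O-\omega(O)$ in products of Majorana operators $\gamma_p$ that are Wick ordered with respect to $\omega$. Only even degrees $d\ge2$ occur. The quadratic part is $\sum_{p<q}o_{pq}\,i{:}\gamma_p\gamma_q{:}$, where $o_{pq}=\partial\omega(O)/\partial\Gamma_{pq}$ and $\Gamma_{pq}=\omega(i\gamma_p\gamma_q)$.

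For fermionic $K$ we insert this expansion between $K^\dagger$ and $K$. For spin operators we use Eq.~\eqref{kms}. The odd part of $A$ then drops out, and the even part contains no Jordan--Wigner string.

By Wick's theorem, each of the $d$ operators $\gamma_p(t)$ in a term of degree $d$ is contracted with a Majorana operator of $K^\dagger$, $K$, or $A$. What remains is the expectation of a monomial, of modulus at most one. An operator of range $r$ contains at most $C^r$ monomials. The term is thus a sum, of total weight at most $C^r$, of products of $d$ such cross contractions, and it is antisymmetric in the $d$ operators. The quadratic part contributes
\begin{equation}
\sum_{p<q}o_{pq}\,S\bigl(\gamma_p(t),\gamma_q(t)\bigr),\qquad
S(\psi,\psi')=i\bigl[p_\eta^{-1}\omega(K^\dagger\psi\psi'K)-\omega(\psi\psi')\bigr].
\label{quadratic}
\end{equation}
The form $S$ is bilinear and antisymmetric in the linear fields $\psi,\psi'$. It depends on them only through their cross contractions.

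\subsection{Gapped chains: proof of Theorem 1}

The translate of $\gamma_p$ by $x$ evolves into $\int_k[\varphi_p(k)e^{ikx-iEt}\alpha_k+{\rm H.c.}]$. Here $\varphi_p=-ig\,e^{ikj}$ for $a_j$ and $\varphi_p=e^{ikj}$ for $b_j$. The contractions of the modes are
\[
\omega(\alpha_k\gamma_l)=(1-f)\bar\varphi_l,\qquad \omega(\alpha_k^\dagger\gamma_l)=f\varphi_l,
\]
with $f$ and $1-f$ exchanged in the opposite order. These functions are analytic because $E>0$. By Eq.~\eqref{airy}, every cross contraction is reproduced up to $O(\ell^{-2})$ by the replacement
\[
\gamma_p(t)\longrightarrow\ell^{-1}\Ai(s)\bigl[\varphi_p(k_*)e^{i\xi}\alpha_{k_*}+{\rm H.c.}\bigr].
\]
Terms of degree $d\geq4$ are therefore $O(\ell^{-4})$. In Eq.~\eqref{quadratic}, antisymmetry gives $S(\alpha,\alpha)=S(\alpha^\dagger,\alpha^\dagger)=0$ for $\alpha=\alpha_{k_*}$, and $S(\alpha^\dagger,\alpha)=i\cM(k_*)$. Hence
\[
\delta O=\ell^{-2}\Ai(s)^2\,\cM(k_*)\sum_{p<q}o_{pq}\,i(\bar\varphi_p\varphi_q-\varphi_p\bar\varphi_q)+O(\ell^{-3}).
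\]
Since $2\pi\,\delta\Gamma_{pq}/\delta f(k)=i(\bar\varphi_p\varphi_q-\varphi_p\bar\varphi_q)$, the sum equals $\cO(k_*)$. \qed

\textit{The parity measurement.} For $K=(1+\eta M)/2$ and $Y=\alpha^\dagger\alpha$ we have $KYK=\frac14(Y+MYM)+\frac\eta4\{M,Y\}$. Conjugation by $M$ sends $\alpha$ to $\alpha-2\alpha_\parallel$, where $\alpha_\parallel=\frac12(\bar\varphi_{a_0}a_0+\bar\varphi_{b_0}b_0)$. The contractions above give
\[
\omega(\alpha^\dagger\alpha_\parallel)=\omega(\alpha_\parallel^\dagger\alpha)=f,\qquad \omega(\alpha_\parallel^\dagger\alpha_\parallel)=\tfrac12(1-m\re g).
\]
Thus $\omega(MYM)-\omega(Y)=2(1-2f-m\re g)$. The connected part of $\omega(\{M,Y\})$ is $-4f(1-f)\re g$. Adding the two contributions gives Eq.~\eqref{parity}.

\textit{A quartic observable.} Put $g_{j-l}=\Gamma_{a_jb_l}=\int_k(1-2f)g\,e^{ik(j-l)}$, so that $2\pi\,\delta g_r/\delta f(k)=-2\re(ge^{ikr})$. By Wick's theorem, $\omega(ia_0b_0\,ia_1b_1)=m^2-g_1g_{-1}$, up to terms of second order in a variation of $f$. In the topological nearest-neighbor chain $g(k_*)=\pm i$ and $\sin k_*\neq0$~\cite{MHJ}. The density then has zero weight, while $n_0n_1$ has $|\cO(k_*)|=\frac12|(g_{-1}-g_1)\sin k_*|$. This is nonzero for $T<\infty$, because $g_{-1}-g_1=-4J\int_k(1-2f)\sin^2k/E$.

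\subsection{The critical point: proof of Theorem 2}

Here $\gamma_p(t)=\sum_lR(p-l)\gamma_l$ with $R(n)=\int_ke^{ikn-4iJt\sin k}$. By Eq.~\eqref{airy}, the forward differences of $R$ near the front satisfy
\[
\nabla^mR=\ell^{-1-m}\bigl[\Ai^{(m)}(s)+O(\ell^{-1})\bigr].
\]
At $T>0$ the correlations $G_{lm}=\omega(\gamma_l\gamma_m)$ decay exponentially, since their symbol $1\pm\tanh(2\beta J\sin k)$ is analytic. It follows that $S_{lm}=S(\gamma_l,\gamma_m)$ decays exponentially in each index. Equation~\eqref{quadratic} becomes
\[
\sum_{p<q}\sum_{l<m}o_{pq}S_{lm}\bigl[R(x+p-l)R(x+q-m)-R(x+p-m)R(x+q-l)\bigr].
\]
Indices larger than $\ell$ have exponentially small weight. For the others, expand each $R$ in finite differences about $x$. Orders zero and one cancel in the bracket. Order two gives
\[
(p-q)(l-m)\bigl[(\nabla R)^2-R\,\nabla^2R\bigr]=(p-q)(l-m)\bigl[\ell^{-4}\mathcal B(s)+O(\ell^{-5})\bigr],
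\]
where we used $\Ai''=s\Ai$. The remainder is $O(\ell^{-5})$ times a polynomial in the indices, which is summable against $S_{lm}$.

A cross contraction of $\gamma_{x+p}(t)$ with $\gamma_l$ is $\ell^{-1}\Ai(s)\sum_mG_{ml}+O(\ell^{-2})$, and similarly in the opposite order. Its leading part does not depend on $p$. By antisymmetry the terms of degree $d\ge4$ are $O(\ell^{-5})$. \qed

For $M=i\gamma_0\gamma_1$, the identity $\sum_\eta\eta K_\eta YK_\eta=\frac12\{M,Y\}$ and Wick's theorem give
\[
\sum_\eta\eta p_\eta S_{lm}=\re(G_{0l}G_{1m}-G_{0m}G_{1l}).
\]
Now $\sum_lG_{0l}=1$, because $G_{0l}$ is odd in $l$ for $l\ne0$. By translation invariance $\sum_llG_{1l}=1+\sum_llG_{0l}$. Hence $\sum_\eta\eta p_\eta\cM_{\rm c}=-1$. A nearest-neighbor bilinear has $\cO_{\rm c}\ne0$, so its response is exactly of order $t^{-4/3}$.

\section{Equilibrium of the blockaded chain}

\subsection{The squeezed chain and its local operators}

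Take $L$ sites and keep the last one empty. Each allowed configuration is a unique word in the letters $0$ and $10$. A word of $L_0$ letters with $N$ particles has length $L=L_0+N$. The hopping $100\leftrightarrow010$ exchanges two neighboring letters. Reading the letters as empty and filled sites therefore turns $H$ into the open XX chain on $L_0$ sites, with fermions $c_y$ and occupations $\tilde n_y$. Letter $y$ begins at $X_y=y+N_{<y}$.

Let $O_x$ conserve particle number, and place its reference site $x$ two sites to the left of its support. This site lies in a unique letter $y$. Either $x=X_y$, or $x=X_y+1$ and $\tilde n_y=1$. The operator changes neither this letter nor the earlier ones.

Choose $r$ so that the letters $y,\dots,y+r$ always extend beyond the support. They cover a segment that ends in an empty site. The operator preserves the length, the particle number, and the last site of this segment, so the segment still consists of $r+1$ letters afterwards. Hence
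\[
O_x=\sum_y\sum_{j=0,1}O_y^{(j)}\,\delta_{X_y+j,\,x},
\]
where $O^{(j)}_y$ conserves particle number, acts on the letters $y,\dots,y+r$, and has norm at most $\|O\|$. This gives Eq.~\eqref{map} with $O_y(\theta)=O^{(0)}_y+e^{-i\theta}O^{(1)}_y$. Moving the reference site multiplies $O_y(\theta)$ by a power of $e^{i\theta}$.

The proofs use only Eq.~\eqref{map}, so any representation of that form will do. Three simple ones are
\begin{equation}
1\mapsto I_y(\theta)=1+e^{-i\theta}\tilde n_y,\qquad n\mapsto\tilde n_y,\qquad B\mapsto c_y^\dagger c_{y+1}+{\rm H.c.}
\label{examples}
\end{equation}
In Eq.~\eqref{kms} only the number-conserving part of $A_\eta$ contributes, so $K_\eta$ itself need not conserve particle number.

\subsection{The state}

We use the constant-pressure ensemble familiar from classical hard rods. Give the chain of length $L$ the weight $\kappa^L$, and average every expectation over the position of the origin. Since $L=L_0+N$,
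\[
\sum_L\kappa^L\Tr_L\bigl(z^Ne^{-\beta H}\,\cdot\,\bigr)=\sum_{L_0}\kappa^{L_0}\Tr_{L_0}\bigl((\kappa z)^Ne^{-\beta H_{\rm XX}}\,\cdot\,\bigr).
\]
The free partition function is $\exp[L_0\int_k\log(1+\kappa ze^{-\beta\varepsilon})+O(1)]$. The sum therefore diverges as $\kappa z\uparrow\zeta$, where $\zeta$ is the unique solution of Eq.~\eqref{filling}, and the weight moves to infinite lengths. We define $\omega$ by this limit. It is an Abel mean over $L$ of position-averaged Gibbs states, so it equals their ordinary limit whenever that exists. Equation~\eqref{kms} holds in each finite chain and passes to the limit by imaginary-time locality.

In a finite chain, up to a bounded number of boundary terms,
\[
\sum_{x_0}O_{x_0+x}(t)A_{x_0}=\int_{-\pi}^\pi\frac{d\theta}{2\pi}e^{i\theta x}\sum_{y,y_0}O_y(\theta;t)\,e^{-i\theta X_y(t)}e^{i\theta X_{y_0}}A_{y_0}(-\theta).
\]
Dividing by the mean length, and using $\langle L\rangle/\langle L_0\rangle\to1+\rho$, gives Eq.~\eqref{exact}. The passage to the limit in the sum over $y$ is justified after Lemma~\ref{global}.

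\section{The measurement as a determinant}

\subsection{One-particle operators}

Regard $f$ and $U=e^{-it\varepsilon}$ as commuting operators on $\ell^2(\mathbb Z)$. Both $f$ and $1-f$ are bounded below by a positive constant, because $\beta<\infty$. Let $P_y$ project onto the sites to the left of $y$, and put
\[
P=P_0,\qquad Q=U^\dagger P_yU,\qquad \bar Q=1-Q,\qquad \Delta=Q-P,\qquad Z=e^{-i\theta Q}e^{i\theta P}.
\]
The two counting operators in Eq.~\eqref{exact} combine into $\widehat Z$. Direct multiplication gives
\begin{equation}
Z-1=(e^{-i\theta}-1)\,\Delta\,e^{i\theta P},\qquad \Delta P=-\bar QP,\qquad \Delta^2=\Delta+\bar QP+P\bar Q.
\label{algebra}
\end{equation}
Since $\|[\varepsilon,P_y]\|_1=2J$, we have $\|\Delta\|_1\le|y|+2Jt$. For a smooth even function $\phi(k)$, the time derivative of $\Tr\phi\Delta$ is $-\int_k\phi\,\varepsilon'=0$. Thus
\begin{equation}
\Tr\phi\Delta=y\int_k\phi,\qquad \|\Delta\|_2^2\ge|\Tr\Delta|=|y|.
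\label{traces}
\end{equation}
The inequality holds for any difference of two projections, by the last identity in Eq.~\eqref{algebra} and the same identity with $P$ and $Q$ exchanged.

General local operators reduce to Gaussian ones. On $d$ sites the sectors of fixed particle number are inequivalent irreducible representations of $U(d)$, of dimensions $d_N=\binom dN$. For a number-conserving $O$ with blocks $O_N$, Schur orthogonality gives
\begin{equation}
O=\int_{U(d)}du\,\nu_O(u)\,\widehat u,\qquad \nu_O(u)=\sum_Nd_N\Tr\bigl(\widehat u_N^{\,\dagger}O_N\bigr),\qquad \int du\,|\nu_O|\le2^d\|O\|.
\label{schur}
\end{equation}
The bound follows from $\int|\nu_O|^2=\sum_Nd_N\|O_N\|_2^2$. So $F_y$ is an integral, of total weight at most $C^r$, of the determinants $\det[1+f(W-1)]$ with $W=uZu'$. Here $u$ and $u'$ are unitary and equal to one outside subspaces of dimension at most $Cr$.

\subsection{A bound for all $y$ and $\theta$}

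\begin{lemma}\label{global}
For real $|\theta|\le\pi$ and $|\lambda|\le1$,
\[
|F_y(\theta+i\lambda)|\le C^r\exp\bigl[\lambda\rho y+C\lambda^2(t+|y|)-c\,\theta^2|y|\bigr].
\]
\end{lemma}

\begin{proof}
Write $\vartheta=\theta+i\lambda$ and evaluate $Z$ at $\vartheta$. Put $\sT=1+\sqrt f(W-1)\sqrt f$ and $Y=\sqrt{1-f}\,(W-1)\sqrt f$. Multiplying out gives
\[
\sT^\dagger\sT=1+\sqrt f\,(W^\dagger W-1)\sqrt f-Y^\dagger Y.
\]
A positive operator $1+X$ satisfies $\det(1+X)\le e^{\Tr X}$. Therefore
\[
\bigl|\det[1+f(W-1)]\bigr|^2\le\exp\bigl\{\Tr f(W^\dagger W-1)-\|Y\|_2^2\bigr\}.
\]
We have $Z^\dagger Z-1=(e^{2\lambda}-1)e^{-i\bar\vartheta P}\Delta\,e^{i\vartheta P}$. The first term in the exponent is thus $(e^{2\lambda}-1)\Tr\tilde f\Delta$, with $\tilde f=e^{i\vartheta P}u'fu'^\dagger e^{-i\bar\vartheta P}$. Since $[f,P]$ is of trace class, $\tilde f-f$ is the sum of an operator of norm $O(|\lambda|)$ and an operator of trace norm $O(r)$. By Eq.~\eqref{traces} the first term equals $2\lambda\rho y+O(\lambda^2(t+|y|)+r)$.

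For the second term, $\|Y\|_2\ge c\|W-1\|_2$ and $\|W-Z\|_2\le C\sqrt r$. Equations~\eqref{algebra} and \eqref{traces} give $\|Z-1\|_2^2\ge c\theta^2|y|$. Hence $\|Y\|_2^2\ge c\theta^2|y|-Cr$.
\end{proof}

The proof applies uniformly to finite open chains, with $\rho y$ replaced by $\Tr f\Delta$, which has the sign of $y$. The integrand of Eq.~\eqref{exact} is entire and periodic in $\theta$, so the contour may be shifted to $\theta+i\lambda$. A small fixed $\lambda$ of sign opposite to $y$ bounds the $y$th term by $C_{x,t}e^{-c|y|}$. At fixed $y$ the determinants converge as the ends recede, since $W-1$ converges in trace norm and $f$ converges strongly. Dominated convergence completes the derivation of Eq.~\eqref{exact}.

Now let $x=Vt+ws$ with $s$ bounded. After the shift, the $y$th term is at most
\[
C^r\exp\bigl\{-\lambda[x-(1+\rho)y]+C\lambda^2(t+|y|)\bigr\}.
\]
For $|y-vt|>\sqrt t\log^2t$ choose $\lambda=t^{-1/2}\operatorname{sgn}(vt-y)$. For the other $y$ use Lemma~\ref{global} with $\lambda=0$. Up to an error smaller than any power of $t$, only the window
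\begin{equation}
|y-vt|\le\sqrt t\,\log^2t,\qquad|\theta|\le t^{-1/2}\log t
\label{window}
\end{equation}
contributes to Eq.~\eqref{exact}.

\section{After the measurement: proof of Theorem 3}

\subsection{One wave}

For $\phi$ periodic and analytic in a strip, put $\cG_\phi(y)=\int_k\phi(k)e^{iky-it\varepsilon(k)}$. Let $y_1=\lfloor vt-2\sqrt t\log^2t\rfloor$.

\begin{lemma}\label{waves}
We have $|\cG_\phi(y)|\le Ct^{-1/3}$ for all $y$, and
\[
\sum_{y\ge y_1}|\cG_\phi(y)|^2=\tO(t^{-1/4}),\qquad\sum_{y\ge y_1}(y-y_1)|\cG_\phi(y)|^2=\tO(t^{1/4}).
\]
If $\phi(k_*)=0$, the first sum is $\tO(t^{-3/4})$.
\end{lemma}

\begin{proof}
The pointwise bound is van der Corput's lemma, since $|\varepsilon''|+|\varepsilon'''|\ge v$. A contour shift and Parseval's identity give
\[
\sum_ye^{2\lambda(y-vt)}|\cG_\phi(y)|^2=\int_k|\phi(k+i\lambda)|^2e^{2vt(\sin k\sinh\lambda-\lambda)}.
\]
Take $\lambda=1/(\sqrt t\log^2t)$. Then $t\lambda^3\to0$, and the exponential is at most $Ce^{-ct\lambda(k-k_*)^2}$. The integral is $O((t\lambda)^{-1/2})$, or $O((t\lambda)^{-3/2})$ if $\phi(k_*)=0$. For $y\geq y_1$ the weight on the left is bounded below both by $c$ and by $c\lambda(y-y_1)$.
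\end{proof}

\subsection{The number of collisions}

Let $\Lambda=1+f(Z-1)$, so that $\det\Lambda=\omega_0(\widehat Z)$.

\begin{lemma}\label{clt}
In the window \eqref{window}, $\det\Lambda=e^{-i\theta\rho y-\theta^2w^2/2}\,[1+\tO(t^{-1/2})]$.
\end{lemma}

\begin{proof}
We have $\|Z-1\|\le|\theta|$ and $\|Z-1\|_1\le C|\theta|t$. By Eq.~\eqref{algebra}, $Z-1=(e^{-i\theta}-1)\Delta-|e^{-i\theta}-1|^2\bar QP$. Expanding the logarithm,
\[
\log\det\Lambda=\bigl(-i\theta-\tfrac12\theta^2\bigr)\rho y-\theta^2\Tr f\bar QP+\tfrac12\theta^2\Tr(f\Delta)^2+O(|\theta|^3t).
\]
For analytic $\phi$, Lemma~\ref{waves} gives $\|\bar Q\phi P\|_2^2=\sum_{m>y}(m-y)|\cG_\phi(m)|^2=\tO(t^{1/4})$. For real $\phi$ it follows that
\[
|\Tr\phi\bar QP|\le\|P\phi\bar Q\|_2\,\|\bar QP\|_2=\tO(t^{1/4}).
\]
Next, $\Tr(f\Delta)^2=\Tr f^2\Delta^2+\frac12\Tr[f,\Delta]^2$. The commutator $[f,\Delta]=U^\dagger[f,P_y]U-[f,P]$ has bounded Hilbert--Schmidt norm. Equations~\eqref{algebra} and \eqref{traces} then give $\Tr(f\Delta)^2=y\int_kf^2+\tO(t^{1/4})$. The logarithm is therefore $-i\theta\rho y-\frac12\theta^2\chi y+\tO(t^{-1/2})$. Finally, $\theta^2(\chi y-w^2)=\tO(t^{-1/2})$.
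\end{proof}

\subsection{The two operators}

Let $\iota_y$ be the isometric embedding of the support of $O_y$ into $\ell^2(\mathbb Z)$, and put $\iota=U^\dagger\iota_y$. Let $\iota'$ be the embedding of the support of $A_0$. We identify $u$ and $u'$ with their blocks on these subspaces.

Write $1-f+fuZu'=[\Lambda+f(u-1)Z+(1-f)(u'^{-1}-1)]u'$ and apply $\det(1+XY)=\det(1+YX)$ to the two finite-rank terms. Absorbing $\det u'$ into the second block row gives
\begin{equation}
\frac{\det[1+f(uZu'-1)]}{\det\Lambda}=\det\begin{pmatrix}1+(u-1)\sT_{11}&(u-1)\sT_{12}\\-(u'-1)\sT_{21}&1+(u'-1)\sT_{22}\end{pmatrix},
\label{block}
\end{equation}
where
\[
\sT_{11}=\iota^\dagger Z\Lambda^{-1}f\iota,\quad\sT_{12}=\iota^\dagger Z\Lambda^{-1}(1-f)\iota',\quad\sT_{21}=\iota'^\dagger\Lambda^{-1}f\iota,\quad\sT_{22}=\iota'^\dagger\Lambda^{-1}fZ\iota'.
\]
Define the polynomial $\mathcal E_O(\sT)=\int du\,\nu_O(u)\det[1+(u-1)\sT]$. It is the expectation of $O$ in a Gaussian state with correlation matrix $\sT$. Its gradient $\mathcal E_O'$ is defined by $\delta\mathcal E_O=\Tr(\mathcal E'_O\,\delta\sT)$. Expanding Eq.~\eqref{block} in the off-diagonal blocks and integrating with Eq.~\eqref{schur},
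\begin{equation}
\frac{F_y}{\det\Lambda}=\mathcal E_O(\sT_{11})\,\mathcal E_A(\sT_{22})+\Tr\bigl[\mathcal E'_O(\sT_{11})\,\sT_{12}\,\mathcal E'_A(\sT_{22})\,\sT_{21}\bigr]+O\bigl(C^r\|\sT_{12}\|^2\|\sT_{21}\|^2\bigr).
\label{wick}
\end{equation}
Here $O$ and $A$ stand for $O_y(\theta)$ and $A_0(-\theta)$. The remainder follows from Cauchy's estimate. If the off-diagonal blocks are multiplied by two complex numbers, the determinant depends only on their product, and it is at most $C^r$ when both blocks have norm one.

Now insert $Z=1-i\theta\Delta+O(\theta^2)$ and $\Lambda^{-1}=1+i\theta f\Delta+O(\theta^2)$, both valid in operator norm. Up to $O(\theta^2)$,
\begin{equation}
\begin{aligned}
\sT_{11}&=\iota^\dagger[f-i\theta(1-f)\Delta f]\iota,&\quad\sT_{12}&=\iota^\dagger[1-i\theta(1-f)Q](1-f)[1+i\theta P(1-f)]\iota',\\
\sT_{22}&=\iota'^\dagger[f-i\theta f\Delta(1-f)]\iota',&\quad\sT_{21}&=\iota'^\dagger(1-i\theta fP)\,f\,(1+i\theta Qf)\iota.
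\end{aligned}
\label{blocks}
\end{equation}

\textit{The diagonal blocks are nearly static.} By Lemma~\ref{waves}, $\|P\phi\,\iota\|^2$ and $\|\bar Q\phi\,\iota'\|^2$ are $\tO(t^{-1/4})$ for $\phi=f$ and $\phi=1-f$. Use $\Delta=Q-P$ in $\sT_{11}$ and $\Delta=(1-P)-\bar Q$ in $\sT_{22}$. Up to $\tO(t^{-3/4})$, these blocks then equal the matrices
\[
\sT_1=\iota_0^\dagger[f-i\theta(1-f)Pf]\iota_0,\qquad\sT_2=\iota'^\dagger[f-i\theta f(1-P)(1-f)]\iota',
\]
which depend on neither $y$ nor $t$.

\textit{Removing the disconnected term.} The first term of Eq.~\eqref{wick} is of order one and would hide the front. We remove it by an exact subtraction,
\[
O_y(\theta)\longrightarrow O_y(\theta)-\bigl[\omega(O)+\tau(e^{-i\theta}-1)\bigr]I_y(\theta).
\]
The term with $\tau$ represents a difference of two translates of the identity, which is zero. For every $\tau$ the new operator therefore represents $O-\omega(O)$.

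At $\theta=0$ it has $\mathcal E_O(\sT_1)=0$. Since $\mathcal E_I(\sT_1)=1+\rho+O(\theta)$, one choice of $\tau$ cancels the term linear in $\theta$ as well. We treat $A$ in the same way, with $\sT_2$. From now on $O$ and $A$ denote the subtracted operators. Equation~\eqref{exact} then gives the connected correlation, and in the window
\begin{equation}
\mathcal E_O(\sT_{11})=\tO(t^{-3/4}),\qquad\mathcal E_A(\sT_{22})=\tO(t^{-3/4}).
\label{small}
\end{equation}

\textit{The connected term factorizes.} Let $\pi_O$ and $\pi_A$ be the Taylor polynomials of first order in $\theta$ of $\mathcal E'_{O(\theta)}(\sT_1)$ and $\mathcal E'_{A(-\theta)}(\sT_2)$. Define the one-particle operators
\begin{equation}
\mathsf O=(1+i\theta Pf)\,\iota_0\pi_O\iota_0^\dagger\,[1-i\theta(1-f)P],\qquad
\mathsf A=[1+i\theta P(1-f)]\,\iota'\pi_A\iota'^\dagger\,(1-i\theta fP).
\label{kernels}
\end{equation}
They are polynomials in $\theta$ and are exponentially localized at the origin. The kernel $\mathsf O(k',k)=\sum_{jl}e^{-ik'j}\mathsf O_{jl}e^{ikl}$ is therefore analytic, and so is that of $\mathsf A$. Let $\mathsf O_y$ be the translate of $\mathsf O$ by $y$, and put
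\begin{equation}
\Pi_y(\theta)=\Tr\bigl[U^\dagger\mathsf O_yU(1-f)\mathsf Af\bigr]=\int_k\!\int_{k'}\mathsf O(k',k)\,[1-f(k)]\,\mathsf A(k,k')\,f(k')\,e^{i(k-k')y-it[\varepsilon(k)-\varepsilon(k')]}.
\label{pair}
\end{equation}

\begin{lemma}\label{pairs}
With sums over $y$ and suprema over $\theta$ restricted to the window,
\[
\sum_y\sup_\theta\Bigl|\frac{F_y(\theta)}{\det\Lambda}-\Pi_y(\theta)\Bigr|=\tO(t^{-7/8}),\qquad\sum_y\sup_\theta|\Pi_y(\theta)|=\tO(t^{-1/4}).
\]
If the amplitude in Eq.~\eqref{pair} vanishes at $k=k'=k_*$, $\theta=0$, the second sum is $\tO(t^{-1/2})$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{blocks}, each entry of $\sT_{12}$ or $\sT_{21}$ is a polynomial in $\theta$ whose coefficients are waves $\cG_\phi(y)$ or their conjugates, plus an error $\tO(t^{-1})$. By Lemma~\ref{waves} these blocks are $O(t^{-1/3})$, and their squared norms sum over the window to $\tO(t^{-1/4})$. The window contains $\tO(t^{1/2})$ sites. Four errors separate Eq.~\eqref{wick} from $\Pi_y$, and after summation over $y$ they are bounded as follows.
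\begin{enumerate}
\item By Eq.~\eqref{small}, the disconnected term gives $\tO(t^{1/2}t^{-3/2})=\tO(t^{-1})$.
\item The remainder in Eq.~\eqref{wick} gives $\tO(t^{-2/3}t^{-1/4})=\tO(t^{-11/12})$.
\item Replacing the gradients by $\pi_O$ and $\pi_A$ costs $\tO(t^{-3/4}t^{-1/4})=\tO(t^{-1})$.
\item By the Cauchy--Schwarz inequality, dropping the $O(\theta^2)$ errors of the off-diagonal blocks costs $\tO(t^{-1}t^{1/4}t^{-1/8})=\tO(t^{-7/8})$.
\end{enumerate}
What remains is $\Pi_y$, by cyclicity of the trace.

The function $\Pi_y$ is an absolutely convergent sum of products $\cG_\phi\overline{\cG_{\phi'}}$. The Cauchy--Schwarz inequality and Lemma~\ref{waves} give the second estimate. The terms that carry a power of $\theta$ sum to $\tO(t^{-3/4})$.

At $\theta=0$, split each symbol into its value at $k_*$ and a part that vanishes there. The total coefficient of $|\cG_1|^2$ is the amplitude at $k=k'=k_*$. Every other product contains a symbol that vanishes at $k_*$, and sums to $\tO(t^{-1/8}t^{-3/8})=\tO(t^{-1/2})$.
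\end{proof}

\subsection{The sum over squeezed positions}

Insert Lemmas~\ref{clt} and \ref{pairs} into Eq.~\eqref{exact}. The $\theta$ interval has length $\tO(t^{-1/2})$, so
\begin{equation}
\delta O=\frac1{1+\rho}\sum_y\int\frac{d\theta}{2\pi}\,e^{i\theta[x-(1+\rho)y]-\theta^2w^2/2}\,\Pi_y(\theta)+\mathcal R.
\label{convolution}
\end{equation}
In general $\mathcal R=\tO(t^{-5/4})$. Under the last condition of Lemma~\ref{pairs}, $\mathcal R=\tO(t^{-11/8})$.

Because $\Pi_y$ is a polynomial in $\theta$ with bounded coefficients, we may extend the integral to $\mathbb R$ and then the sum to $\mathbb Z$. Both steps add only Gaussian tails, smaller than any power of $t$. By Parseval's identity, the sum over $y$ sets the momentum difference in Eq.~\eqref{pair} equal to $q=(1+\rho)\theta$. With $k_\pm=k\pm q/2$, define
\begin{equation}
\begin{gathered}
\cO(k;\theta)=\mathsf O(k_-,k_+),\qquad\cM(k;\theta)=\frac{[1-f(k_+)]\,f(k_-)}{1+\rho}\,\mathsf A(k_+,k_-),\\
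\cO_1=-i\partial_\theta\cO(k_*;0),\qquad\cM_1=-i\partial_\theta\cM(k_*;0).
\end{gathered}
\label{thetafactors}
\end{equation}
Since $\varepsilon(k_+)-\varepsilon(k_-)=2v\sin k\sin(q/2)$, we obtain
\begin{equation}
\delta O=\int_{\mathbb R}\frac{d\theta}{2\pi}\int_k\cM(k;\theta)\,\cO(k;\theta)\,e^{i\theta x-\theta^2w^2/2-2ivt\sin k\,\sin(q/2)}+\mathcal R.
\label{final}
\end{equation}

At $\theta=0$, the chain rule shows that $\mathsf O(k,k)$ is $2\pi\,\delta/\delta f(k)$ of the free expectation of the subtracted operator. In terms of the original operator,
\[
\mathsf O(k,k)=2\pi\frac{\delta\omega_0(O_0(0))}{\delta f(k)}-\omega(O)=2\pi(1+\rho)\frac{\delta\omega(O)}{\delta f(k)}.
\]
The same holds for $A$. Thus $\cM(k;0)$ and $\cO(k;0)$ are the factors of Eq.~\eqref{factors}. The last condition of Lemma~\ref{pairs} is exactly $\cM\cO=0$ at $k_*$.

\subsection{The profiles}

In Eq.~\eqref{final}, keep the phase $\theta(x-Vt\sin k)$ and the Gaussian. Expand the rest, including $\exp\{-ivt\sin k\,[2\sin(q/2)-q]\}$, in monomials $\theta^j(t\theta^3)^m$ with smooth coefficients $c_{jm}(k)$. Both $\theta$ and $t\theta^3$ are of order $t^{-1/2}$ under the Gaussian. The Taylor remainder, which starts at $j+m=3$, therefore contributes $O(t^{-2})$.

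Let $\mathcal N_w$ be the centered Gaussian density of variance $w^2$. The term $(j,m)$ equals
\[
t^m(-i\partial_x)^{j+3m}\int_kc_{jm}(k)\,\mathcal N_w(x-Vt\sin k).
\]
The Gaussian restricts $k-k_*$ to the scale $(w/t)^{1/2}\propto t^{-1/4}$, so this term is $O(t^{-3/4-(j+m)/2})$. The Gaussian is also even in $k-k_*$. A coefficient that vanishes at $k_*$ thus gains a further factor $t^{-1/2}$.

Substitute $u^2=Vt(1-\sin k)/w$, so that $k-k_*=(2w/Vt)^{1/2}u\,[1+O(wu^2/t)]$. For smooth $\phi$ this gives
\begin{equation}
\int_k\phi(k)\,\mathcal N_w(x-Vt\sin k)=\frac1{\pi\sqrt{2Vtw}}\times
\begin{cases}\phi(k_*)\Phi_0(s)+O(t^{-1/2})&\text{in general},\\[2pt] \dfrac w{Vt}\,\phi''(k_*)\Phi_1(s)+O(t^{-1})&\text{if }\phi(k_*)=0.\end{cases}
\label{laplace}
\end{equation}
These expansions may be differentiated in $s$. Since $c_{00}=\cM\cO$, the first line proves Eq.~\eqref{main}.

Suppose now that $\cM\cO=0$ at $k_*$. The coefficient $c_{01}$ is proportional to $\cM\cO\sin k$, so its term is $O(t^{-7/4})$, as are those with $j+m=2$. The term $c_{00}$ gives the $\Phi_1$ part of Eq.~\eqref{blind}, because $w/(Vt)=\chi/[(1+\rho)w]$. The term $c_{10}$ gives the $\Phi_0'$ part, because $-ic_{10}(k_*)=\cM\cO_1+\cM_1\cO$ and $\partial_x=\partial_s/w$. The largest remaining error is $\mathcal R=\tO(t^{-11/8})$. The argument used no property of $A$ other than locality up to rapidly decaying tails, so it also proves the last statement of Theorem~3. \qed

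\section{The laws are attained}

Equation~\eqref{examples} gives $\omega(n)=\rho/(1+\rho)$ and $\omega(B)=\int_k2f\cos k/(1+\rho)$. Differentiation yields the observable factors $1/(1+\rho)$ and $2\cos k-\omega(B)$. For $\beta>0$ the occupation $f$ increases with $\cos k$, so $\omega(B)>0$.

Measure $2n_0-1$ projectively, with outcomes $\eta=\pm1$. Then $\sum_\eta\eta K_\eta O_x(t)K_\eta=\{n_0,O_x(t)\}-O_x(t)$, and the Cauchy--Schwarz inequality gives
\[
D_x\ge\Bigl|\sum_\eta\eta p_\eta\,\delta O_{x,\eta}\Bigr|=2\,\bigl|\re\omega(O_x(t)n_0)-\omega(O)\omega(n)\bigr|.
\]
Apply Theorem~3 with $A=n_0$, for which $\cM=f(1-f)/(1+\rho)^2>0$. Whenever $\cO(k_*)\ne0$, the right side is bounded below by $ct^{-3/4}$. Equation~\eqref{main} for each outcome gives the matching upper bound.

For $O=B+(1+\rho)\omega(B)\,n$ we have $\cO=2\cos k$, which vanishes at $k_*$. Each outcome then responds as $O(t^{-5/4})$. With $A=n_0$ and $f_*=f(k_*)=\zeta/(1+\zeta)$,
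\[
(\cM\cO)''(k_*)=\frac{8\beta J\,f_*(1-f_*)(1-2f_*)}{(1+\rho)^2},
\]
which is nonzero for $\beta>0$ and $\zeta\neq1$. As $s\to-\infty$, $\Phi_1$ grows like $|s|^{1/2}$ while $\Phi_0'$ decays. The real part of the bracket in Eq.~\eqref{blind} is therefore a nonzero analytic function of $s$. Away from its isolated zeros, $D_x$ is exactly of order $t^{-5/4}$.

Finally, at $\beta=0$ the occupation is the constant $f=\rho=\varrho/(1-\varrho)$. Finding a particle gives $A=n_0/\varrho$. Hence $\cM=1-2\varrho$ and $\cO=1-\varrho$, which is the example in the main text.

\begin{thebibliography}{99}
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{Hunyadi} V. Hunyadi, Z. R\'acz, and L. Sasv\'ari, Phys. Rev. E \textbf{69}, 066103 (2004).
\bibitem{EislerRacz} V. Eisler and Z. R\'acz, Phys. Rev. Lett. \textbf{110}, 060602 (2013).
\bibitem{Yoshinaga} A. Yoshinaga, Ballistic propagation of a local impact in the one-dimensional $XY$ model, arXiv:2007.01489.
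\bibitem{MHJ} N. Musat, S. Haas, and R. Jha, One Measurement, Many Fronts in Kitaev and Cluster Chains, arXiv:2611.10912.
\bibitem{GHKV} S. Gopalakrishnan, D. A. Huse, V. Khemani, and R. Vasseur, Phys. Rev. B \textbf{98}, 220303(R) (2018).
\bibitem{DBD} J. De Nardis, D. Bernard, and B. Doyon, Phys. Rev. Lett. \textbf{121}, 160603 (2018).
\bibitem{Weiner} F. Weiner, P. Schmitteckert, S. Bera, and F. Evers, High-temperature spin dynamics in the Heisenberg chain, arXiv:1908.11432.
\bibitem{LPS} J. L. Lebowitz, J. K. Percus, and J. Sykes, Phys. Rev. \textbf{171}, 224 (1968).
\bibitem{Klobas} K. Klobas, M. Medenjak, T. Prosen, and M. Vanicat, Commun. Math. Phys. \textbf{371}, 651 (2019).
\bibitem{GP} O. Gamayun and M. Panfil, The exact dynamical structure factor of one-dimensional hard rods and its universal random matrix behavior, arXiv:2601.15108.
\bibitem{Gamayun} O. Gamayun, Finite temperature Fredholm determinants for dynamical correlation functions, arXiv:2610.18750.
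\bibitem{GHPZ} O. Gamayun, A. Hutsalyuk, B. Pozsgay, and M. B. Zvonarev, SciPost Phys. \textbf{15}, 073 (2023).
\bibitem{Krajnik} \v Z. Krajnik, Edge Fluctuations in Quantum Spin Chains, arXiv:2612.05902.
\bibitem{Araki} H. Araki, Commun. Math. Phys. \textbf{14}, 120 (1969).
\bibitem{GS} G. G\'omez-Santos, Phys. Rev. Lett. \textbf{70}, 3780 (1993).
\bibitem{AB} F. C. Alcaraz and R. Z. Bariev, An exactly solvable constrained XXZ chain, arXiv:cond-mat/9904042.
\bibitem{CH} S.-A. Cheong and C. L. Henley, Phys. Rev. B \textbf{80}, 165124 (2009).
\bibitem{PGPH} D. P\'erez-Garc\'ia and A. P\'erez-Hern\'andez, Commun. Math. Phys. \textbf{399}, 929 (2023).
\bibitem{CFU} C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. \textbf{53}, 599 (1957).
\bibitem{Klich} I. Klich, Full counting statistics: An elementary derivation of Levitov's formula, arXiv:cond-mat/0209642.
\end{thebibliography}

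\end{document}
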